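\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\let\eps=\varepsilon
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\def\alabel{\upshape({\itshape \alph*\,})}

\title{An El-Zahar theorem for tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq 3$ we determine, up to an error of $o(n)$, the minimum codegree that forces an $n$-vertex $k$-graph to contain vertex-disjoint tight cycles of prescribed lengths $s_1+\dots+s_m=n$, provided that all lengths are at least $32k^3$. In particular, we obtain the threshold for perfect tilings with the tight cycle $C_s$ for all $k\geq 3$ and $s\geq 32k^3$. In this range, this settles the cases left open by Han, Lo, and Sanhueza-Matamala.
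\end{abstract}

\maketitle

\section{Introduction}

We study degree conditions that force a hypergraph to split into cycles of given lengths. A \emph{$k$-graph} $H$ consists of a set $V(H)$ of $v(H)$ vertices and a family of $k$-element subsets of $V(H)$, called edges. A vertex $v$ is a \emph{neighbour} of a $(k-1)$-set $S$ if $S\cup\{v\}$ is an edge, and the \emph{minimum codegree} $\delta(H)$ is the least number of neighbours of a $(k-1)$-set. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. For a $k$-graph $F$, we denote by $\ex_{k-1}(n,F)$ the largest minimum codegree of an $n$-vertex $k$-graph without a copy of $F$. For $s>k$, the \emph{tight cycle} $C_s$ of length $s$ has $s$ cyclically ordered vertices, and its edges are the sets of $k$ consecutive vertices. By a \emph{union of cycles} we always mean a vertex-disjoint union of tight cycles.

For graphs, El-Zahar~\cite{ElZahar} conjectured that minimum degree $\sum_i\lceil s_i/2\rceil$ forces a spanning union of cycles of lengths $s_1,\dots,s_m$. This statement contains the theorems of Dirac and of Corr\'adi and Hajnal, and Abbasi~\cite{Abbasi} proved it for large graphs. An asymptotic version for loose cycles in $3$-graphs is due to Cheng, Rao, Wang, and Zhao~\cite{CRWZ}.

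From now on let $k\geq 3$. For tight cycles, two special cases have received most of the attention. The first is that of a single cycle, where R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS} showed $\ex_{k-1}(n,C_n)=(1/2+o(1))n$. The second is that of \emph{perfect $C_s$-tilings}, in which all cycles have the same fixed length $s$. Here one asks for the \emph{tiling threshold}
\[
 \tau(C_s)=\limsup_{m\to\infty}\frac{\ex_{k-1}(ms,\,mC_s)}{ms}\,,
\]
where $mC_s$ is the union of $m$ copies of $C_s$. When $k$ divides $s$, a result of Mycroft~\cite{Mycroft} gives $\tau(C_s)=1/2$. For the other lengths $s\geq 5k^2$, Han, Lo, and Sanhueza-Matamala~\cite{HLS} proved
\[
 \frac12\leq\tau(C_s)\leq \frac12+\frac1{2s}\,,
\]
and showed that the upper bound is attained when $k/\gcd(k,s)$ is even. For odd $k$ coprime to $s$ they obtained the lower bound $\frac12+\frac{k}{4s(k-1)+2k}$. Their work leaves $\tau(C_s)$ undetermined whenever $k/\gcd(k,s)$ is odd and larger than one. In particular, this is so for every odd $k$ and every $s$ not divisible by $k$, and we are not aware of better bounds in these cases.

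We solve the general problem asymptotically when no cycle is too short. Let $F$ be a union of cycles of lengths $s_1,\dots,s_m$ and set $d_i=\gcd(k,s_i)$. A \emph{marking} of $F$ is a set $X\subseteq[m]$ that contains every $i$ for which $k/d_i$ is even. We define
\begin{equation}\label{eq:kappa}
 \kappa(F)=\min_{X}\,\max\bigg\{\frac{v(F)+|X|}{2}\,,\ \sum_{i\in X}\Big\lceil\frac{s_i}{k}\Big\rceil+\sum_{i\notin X}\frac{s_i}{d_i}\bigg\}\,,
\end{equation}
where the minimum runs over all markings. For $k=2$ this formula would return El-Zahar's bound. The parameter arises from the following parity construction, which was used for tilings in~\cite{HLS}.

\begin{exmp}\label{example}
Let $F$ be as above, let $n=v(F)$, and let $h$ be the largest integer smaller than $\kappa(F)$. Given a partition $A\cup B\cup T$ of $n$ vertices, let $H$ consist of all $k$-sets that meet $T$ or have an odd number of vertices in $B$. Then $\delta(H)\geq |T|+\min\{|A|,|B|\}-k+1$.

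Since $A$ contains no edge, every copy of $C_s$ in $H$ has at least $\lceil s/k\rceil$ vertices in $B\cup T$. Consider a copy $v_1\dots v_s$ that avoids $T$. Comparing consecutive edges shows that $v_i\in B$ if and only if $v_{i+k}\in B$, so membership in $B$ has period $d=\gcd(k,s)$. If a period has $b$ vertices in $B$, then every edge has $bk/d$ of them and the cycle has $bs/d$. In particular, both $b$ and $k/d$ are odd.

If $h\geq n/2$, take $|A|=|B|=n-h$ and $|T|=2h-n$. In a copy of $F$, the cycles meeting $T$ would form a marking $X$ with $|X|\leq 2h-n$. As $|B\cup T|=h$, both terms in~\eqref{eq:kappa} would be at most $h$, which is impossible. If $h<n/2$, take $T=\varnothing$ and choose $|B|\in\{\lfloor n/2\rfloor,\lfloor n/2\rfloor+1\}$ with $|B|\not\equiv\sum_i s_i/d_i \pmod 2$. Then parity rules out a copy of $F$. In both cases $H$ is $F$-free and $\delta(H)\geq h-k+1\geq\kappa(F)-k$.
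\end{exmp}

Our main result states that Example~\ref{example} is asymptotically optimal.

\begin{thm}\label{thm:main}
For every $k\geq 3$ and $\eps>0$ there is an $n_0$ with the following property. If $F$ is a union of cycles on $n\geq n_0$ vertices, each of length at least $32k^3$, then
\[
 \kappa(F)-k\leq \ex_{k-1}(n,F)\leq\kappa(F)+\eps n\,.
\]
\end{thm}

\begin{cor}\label{cor:tiling}
Let $k\geq 3$, $s\geq 32k^3$, and $d=\gcd(k,s)$. Then
\[
 \tau(C_s)=
 \begin{cases}
  \dfrac12+\dfrac1{2s} & \text{if $k/d$ is even,}\\[2.2ex]
  \dfrac12+\dfrac{1}{4\lfloor (k-1)s/k\rfloor+2} & \text{if $k$ is odd and $d=1$,}\\[2.2ex]
  \dfrac12 & \text{if $k/d$ is odd and $d>1$.}
 \end{cases}
\]
\end{cor}

To deduce the corollary, we evaluate~\eqref{eq:kappa} for $F=mC_s$ and $n=ms$. In the first case $X=[m]$ is the only marking, and in the third case $X=\varnothing$ is optimal. In the second case the two terms are $(n+|X|)/2$ and $n-a|X|$, where $a=\lfloor(k-1)s/k\rfloor$. They balance at $|X|=n/(2a+1)\leq m$.

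The main step towards Theorem~\ref{thm:main} is a weighted statement about \emph{homomorphisms}, that is, maps between vertex sets that send edges to edges.

\begin{prop}\label{prop:weights}
Let $F$ be a union of cycles of lengths at least $32k^3$ and set $\theta=\kappa(F)/v(F)$. Let $H$ be a $k$-graph on $n\geq 5k$ vertices with $\delta(H)\geq\theta n+k$, and let $w\colon V(H)\to\mathbb R$ attain its minimum at least $2k$ times. Then there is a homomorphism $\varphi$ from $F$ to $H$ with
\[
 \frac1{v(F)}\sum_{x\in V(F)}w(\varphi(x))\leq\frac1n\sum_{v\in V(H)}w(v)\,.
\]
\end{prop}

Its proof rests on an idea of Piga, Sanhueza-Matamala, and Schacht~\cite{PSS}, who showed that codegree $(1/3+o(1))n$ forces every fixed long tight cycle in a $3$-graph. Above $n/3$ no three neighbourhoods are pairwise disjoint, so every edge lies in a copy of $K_4^-$, the $3$-graph with four vertices and three edges. In the absence of the cycle, these copies give consistent roles (apex or base) to all pairs, and counting neighbourhoods of different roles leads to a contradiction. Ma and Rong~\cite{MR} extended this line of work to $k$-graphs.

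Our hypergraphs contain many cycles, and the difficulty is to find one of small weight. We therefore apply the idea around a single edge, among the lightest three quarters of the vertices, where the relative codegree still exceeds $1/3$. Either the edge lies on closed walks of all large lengths, or the roles extend to a vertex partition resembling Example~\ref{example}. We carry this out in Section~\ref{sec:weights} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Proof of Proposition~\ref{prop:weights}}\label{sec:weights}

We start with some terminology that applies to any $k$-graph. A \emph{walk of length $s$} is a sequence $v_1,\dots,v_{s+k}$ in which any $k$ consecutive entries form an edge. It goes from $(v_1,\dots,v_k)$ to $(v_{s+1},\dots,v_{s+k})$, and it is \emph{closed} if these tuples are equal. Its \emph{windows} are the edges $\{v_i,\dots,v_{i+k-1}\}$ with $i\in[s]$. Closed walks of length $s$ are the same as homomorphisms from $C_s$.

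We build walks by reordering edges, as in~\cite{HLS} and in the work of Sankar~\cite{Sankar}. A \emph{step} turns an ordered edge $\bx=(x_1,\dots,x_k)$ into an ordered edge that differs from it in at most one position. We write $\dist(\bx,\by)$ for the least number of steps from $\bx$ to $\by$, which may be infinite. For a permutation $\pi$ of $[k]$ let $\bx^\pi=(x_{\pi(1)},\dots,x_{\pi(k)})$, and call $\|\pi\|_{\bx}=\dist(\bx,\bx^\pi)$ the \emph{cost} of $\pi$ at $\bx$. Permuting positions preserves distances, and hence
\begin{equation}\label{eq:cost}
 \|\pi\sigma\|_{\bx}\leq\|\pi\|_{\bx}+\|\sigma\|_{\bx}
 \qquad\text{and}\qquad
 \|\pi\|_{\bx}\leq\|\pi\|_{\by}+2\dist(\bx,\by)\,.
\end{equation}
If $x,y$ are distinct vertices of an edge $e$ and the sets $e-x$ and $e-y$ have a common neighbour $v$, then $x$ and $y$ can be exchanged in the three steps
\begin{equation}\label{eq:swap}
 (x,y)\to(v,y)\to(v,x)\to(y,x)\,.
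\end{equation}
For $k=3$ the edges involved form a $K_4^-$, in which $xy$ is a base pair in the sense of~\cite{PSS}.

\begin{clm}\label{clm:walks}
Suppose an ordering $\bx$ of an edge $e$ can be turned into $\bx^\pi$ in $t$ steps, and let $s\geq kt$.
\begin{enumerate}[label=\alabel]
 \item\label{it:open} If $k$ divides $s$, then there is a walk of length $s$ from $\bx$ to $\bx^\pi$.
 \item\label{it:closed} If all cycles of $\pi$ have length $k/\gcd(k,s)$, then there is a closed walk of length $s$.
\end{enumerate}
In both cases every window is an edge visited by the steps, and apart from at most $kt$ consecutive windows all of them equal $e$.
\end{clm}

\begin{proof}
Write $s=Nk+r$ with $0\leq r<k$. Adding idle steps at the start, we obtain a sequence of steps $\bx=\bx_0,\bx_1,\dots,\bx_N=\bx^\pi$. Write these tuples one after another. For $i<N$, any $k$ consecutive entries starting in $\bx_i$ form the edge of $\bx_i$ or that of $\bx_{i+1}$. This proves~\ref{it:open}.

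In~\ref{it:closed}, the permutation $\pi$ has the same cycle type as the rotation $\rho\colon i\mapsto i-r$ modulo $k$, so $\pi\sigma=\sigma\rho$ for some $\sigma$. After replacing every $\bx_i$ by $\bx_i^\sigma$ we have $\bx_N=\bx_0^\rho$. Appending the first $r$ entries of $\bx_N$ then closes the walk.
\end{proof}

Now let $F$, $H$, and $w$ be as in the proposition. We have $\theta\geq 1/2$, and marking all cycles shows $\theta\leq 13/24$. We may assume that the minimum of $w$ is zero. List the vertices by increasing weight, let $\omega(\lambda)$ be the weight of the $\lceil\lambda n\rceil$-th vertex, and set
\[
 \alpha=\omega(1-\theta)\,,\qquad \beta=\omega(3/4)\,,\qquad \gamma=\omega(2-2\theta)\,.
\]
Then $0\leq\alpha\leq\beta\leq\gamma$. Since $2-2\theta-3/4\geq 1/6$, the average weight $\overline w=\int_0^1\omega$ satisfies
\begin{equation}\label{eq:average}
 \overline w\geq\theta\alpha+(2\theta-1)(\gamma-\alpha)+\tfrac16(\beta-\alpha)\,.
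\end{equation}

Let $Z$ consist of the first $2k$ vertices, all of which have weight zero. We call the first $\lceil(1-\theta)n\rceil$ vertices \emph{light}. They include $Z$ and have weight at most $\alpha$. By the codegree condition, every $(k-1)$-set has at least $k$ light neighbours, and any two $(k-1)$-sets have a common neighbour in $H$ of weight at most $\gamma$.

Let $G$ be the subgraph of $H$ induced by the first $u=\lceil 3n/4\rceil$ vertices. It contains all light vertices, its vertices have weight at most $\beta$, and
\[
 \delta(G)>u-n/2\geq u/3\geq k\,.
\]
Unless $H$ is mentioned, edges, neighbours, and steps refer to $G$ for the rest of this section.

The \emph{link} of a $(k-2)$-set $S$ is the graph on $V(G)\setminus S$ formed by the pairs that complete $S$ to an edge. Its minimum degree exceeds $u/3$. Consequently a link has at most two components, and it is connected if one of its components is bipartite. Moreover, each component has diameter at most $5$, since on a shortest path $v_0\dots v_6$ the vertices $v_0$, $v_3$, $v_6$ would have disjoint neighbourhoods.

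We call an edge \emph{flexible} if, at one and hence at each of its orderings, every cycle type is attained by a permutation of cost at most $16k$. A partition $V(G)=P\cup Q$ \emph{isolates} an edge $e$ if $e$ meets both parts and no edge has exactly $|e\cap P|-1$ or $|e\cap P|+1$ vertices in $P$. This notion is symmetric in $P$ and $Q$. It implies $|P|,|Q|>u/3$, because for $x\in e$ all neighbours of $e-x$ lie in the part containing $x$.

Our first aim is to show that every edge is flexible or isolated. For the next four claims we fix an edge $e$ that is not flexible, together with an ordering $\bx$ of it.

\begin{clm}\label{clm:roles}
There is a partition $[k]=I\cup J$ into non-empty sets such that, at $\bx$, transpositions within $I$ or within $J$ cost at most $3$, and all other transpositions cost more than $13k$.
\end{clm}

\begin{proof}
If $[k]$ is listed as $i_1,\dots,i_k$, then every cycle type is attained by a product of distinct transpositions $(i_h\,i_{h+1})$. By~\eqref{eq:cost}, for every such list the costs of these $k-1$ transpositions add up to more than $16k$.

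Let $\Gamma$ be the graph on $[k]$ whose edges are the transpositions of cost at most $3$. Among any three of the sets $e-x_i$, two have a common neighbour. So by~\eqref{eq:swap} the graph $\Gamma$ has no independent set of size three. If $\Gamma$ were connected, its diameter would be at most $3$. Every transposition would then be a product of at most five edges of $\Gamma$ and cost at most $15$, which is impossible. Thus $\Gamma$ consists of two disjoint cliques $I$ and $J$. Finally, a transposition between $I$ and $J$ of cost at most $13k$ would give a list of total cost at most $3(k-2)+13k$.
\end{proof}

For an ordered edge $\by$ and positions $i\in I$ and $j\in J$, let $L(\by,i,j)$ be the link of the set of the other $k-2$ entries. We can follow any walk $y_i,y_j,v_1,v_2,\dots$ in this graph by steps, placing $v_1,v_3,\dots$ in position $i$ and $v_2,v_4,\dots$ in position $j$. In particular, if the link is connected, then five steps suffice to bring any of its vertices into the edge. Six steps suffice to bring any of its edges into the positions $i$ and $j$, in some order.

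\begin{clm}\label{clm:links}
If $\dist(\bx,\by)\leq 5k-5$, $i\in I$, and $j\in J$, then $L(\by,i,j)$ is bipartite and connected.
\end{clm}

\begin{proof}
Otherwise the component containing $y_iy_j$ is not bipartite. As its diameter is at most $5$, it contains an odd closed walk through $y_j$ of length at most $11$. Following this walk moves $y_j$ to position $i$, and one more step puts $y_i$ in position $j$. Now~\eqref{eq:cost} gives $\|(i\,j)\|_{\bx}\leq 12+2(5k-5)\leq 13k$, contrary to Claim~\ref{clm:roles}.
\end{proof}

Each triple $(\by,i,j)$ as in Claim~\ref{clm:links} defines a partition $V(G)=P(\by,i,j)\cup Q(\by,i,j)$. The first part consists of the side of the link containing $y_i$ and the entries of $\by$ with positions in $I$. The second part consists of the other side and the entries with positions in $J$.

\begin{clm}\label{clm:consistent}
All triples $(\by,i,j)$ with $\dist(\bx,\by)\leq 5k-10$ define the same ordered partition.
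\end{clm}

\begin{proof}
We first fix $\by$. Suppose that $(\by,i,j)$ and $(\by,i',j)$ define different partitions. They agree on the entries of $\by$, so after possibly exchanging $i$ and $i'$ there is a vertex $v\in P(\by,i,j)\cap Q(\by,i',j)$ that is not an entry of $\by$.

Within five steps in the positions $i,j$ we get from $\by$ to an ordered edge $\by'$ with $v$ in position $i$. Within five steps in the positions $i',j$ we get from $\by$ to an ordered edge $\by''$ with $v$ in position $j$. The pair $y''_iy''_{i'}$ is an edge of $L(\by',i',j)$, and this link is connected by Claim~\ref{clm:links}. So within six steps we get from $\by'$ to a reordering $(\by'')^\pi$ of $\by''$, where $\pi(i)=j$ and $\pi$ fixes all positions other than $i,i',j$. Hence $\|\pi\|_{\by''}\leq 16$ and $\|\pi\|_{\bx}\leq 10k+6$.

Either $\pi=(i\,j)$, or $\pi$ is a $3$-cycle and $\pi\circ(i\,i')=(i'\,j)$. In both cases some transposition between $I$ and $J$ costs at most $10k+9\leq 13k$ at $\bx$, contrary to Claim~\ref{clm:roles}. Thus the partition does not depend on $i$, and by symmetry it does not depend on $j$.

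It remains to compare two ordered edges that are one step apart. For this we choose $i$ and $j$ so that one of them is the position being changed. Then the two links coincide, and so do the two partitions.
\end{proof}

\begin{clm}\label{clm:isolated}
The partition from Claim~\ref{clm:consistent} isolates $e$.
\end{clm}

\begin{proof}
Denote it by $P\cup Q$. The edge $e$ has $|I|$ vertices in $P$ and $|J|$ vertices in $Q$. Suppose that an edge $f$ has $|I|\pm1$ vertices in $P$. Then we can remove two vertices of the same part from $f$ and obtain a set $S$ with $|S\cap P|=|I|-1$ and $|S\cap Q|=|J|-1$.

Starting from $\bx$, we bring the vertices of $S$ into the edge one at a time. The current ordered edge $\by$ has entries from $P$ in the positions $I$ and entries from $Q$ in the positions $J$. So there are $i\in I$ and $j\in J$ with $y_i,y_j\notin S$, and at most five steps in these positions bring in a missing vertex of $S$. After at most $5(k-2)$ steps the edge contains $S$. By Claims~\ref{clm:links} and~\ref{clm:consistent}, the link of $S$ is then bipartite with sides $P\setminus S$ and $Q\setminus S$. However, its edge $f\setminus S$ lies within one side.
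\end{proof}

We have shown that every edge is flexible or isolated by some partition. The next claim lets us keep the same partition when we pass from one edge to another.

\begin{clm}\label{clm:propagate}
Let $P\cup Q$ be a partition that isolates some edge. Suppose that an edge $f$ has $q\geq 2$ vertices in $Q$ and that no edge has exactly $q-1$ vertices in $Q$. Then $f$ is flexible or isolated by $P\cup Q$.
\end{clm}

\begin{proof}
Suppose $f$ is not flexible and let $P'\cup Q'$ isolate it. Take distinct $a,b\in f\cap Q$ and let $S=f-a-b$. The link of $S$ has no edge between $P$ and $Q$. So its components are $P\setminus S$ and $Q\setminus S$, and it is not bipartite. If $a$ and $b$ were in different parts of $P'\cup Q'$, then every edge of this link would join $P'$ to $Q'$. Hence they are in the same part. As $a$ and $b$ were arbitrary, we may assume $f\cap Q\subseteq Q'$.

Now the link of $S$ has no edge between $P'$ and $Q'$ either, and therefore $Q'\setminus S=Q\setminus S$. It follows that $Q\subseteq Q'\subseteq Q\cup S$. Suppose there is a vertex $c\in Q'\setminus Q$, and pick $p\in P'\setminus f$. The set $f-a-c+p$ has $q-1$ vertices in $Q$, so its neighbours lie in $Q$. Any of them completes it to an edge with $|f\cap Q'|-1$ vertices in $Q'$, which is impossible. Thus $Q'=Q$.
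\end{proof}

We now turn to the weights. The weight $w(e)$ of an edge is the sum of the weights of its vertices, and the weight of a walk is $1/k$ times the sum of the weights of its windows. For a closed walk this is the total weight of its $s$ entries. Suppose that in Claim~\ref{clm:walks} we have $w(e)\leq\lambda$ and all visited edges have weight at most $\Lambda$, where $\Lambda\geq\lambda$. Then the resulting walk has weight at most
\begin{equation}\label{eq:walkweight}
 \frac sk\lambda+t(\Lambda-\lambda)\,.
\end{equation}
In particular, for every $s\geq 32k^3$ a flexible edge $e$ yields a closed walk of length $s$ and weight at most
\begin{equation}\label{eq:flexible}
 \frac sk\,w(e)+16k^2\beta\,.
\end{equation}
We note for repeated use that $16k^2\leq s/6$ for such $s$.

Call an edge \emph{light} if it consists of $k-1$ vertices of $Z$ and one further light vertex. If some light edge is flexible, then~\eqref{eq:flexible} and~\eqref{eq:average} give, for every $s\geq 32k^3$, a closed walk of length $s$ and weight at most
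\[
 \frac s3\alpha+\frac s6\beta=\frac s2\alpha+\frac s6(\beta-\alpha)\leq s\overline w\,,
\]
and the proposition follows. So we assume that no light edge is flexible.

\begin{clm}\label{clm:partition}
There is a partition $V(G)=P\cup Q$ with $|Z\cap P|\geq k$ that isolates an edge with exactly one vertex in $Q$.
\end{clm}

\begin{proof}
Take a partition that isolates a light edge, and name its parts so that $|Z\cap P|\geq k$. Among the light edges isolated by it, choose $e$ with $j=|e\cap P|$ as large as possible. Suppose $j\leq k-2$. Since $e$ has at least $k-j-1$ vertices in $Z\cap Q$, there is a set $S\subseteq Z$ with $j+1$ vertices in $P$ and $k-j-2$ vertices in $Q$. A light neighbour completes $S$ to a light edge. No edge has exactly $j+1$ vertices in $P$, so this one has $j+2$. By Claim~\ref{clm:propagate}, with the parts exchanged, it is isolated by $P\cup Q$. This contradicts the choice of $e$.
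\end{proof}

We fix this partition. Call an integer $q\in[k]$ \emph{good} if no edge has exactly $q-1$ vertices in $Q$. By Claim~\ref{clm:partition}, both $1$ and $3$ are good. Let $E_q$ be the set of edges with $q$ vertices in $Q$ and $k-q$ vertices in $Z\cap P$. Every edge of $E_q$ has weight at most $q\beta$.

\begin{clm}\label{clm:cheap}
If $q$ is good, then $E_q$ contains an edge of weight at most $q\alpha$. Moreover, two orderings of an edge of $E_q$ that have the vertices of $Q$ in the same set of positions are joined by at most $7k$ steps within $E_q$.
\end{clm}

\begin{proof}
Consider the sets with $q-1$ vertices in $Q$ and $k-q$ vertices in $Z\cap P$. All their neighbours lie in $Q$. In particular, $Q$ contains at least $k$ light vertices. Choosing such a set among the light vertices and adding a light neighbour proves the first assertion.

Since $|Q|<2u/3$, any two of these sets have a common neighbour in $Q$. So by~\eqref{eq:swap}, two entries from $Q$ can be exchanged in three steps within $E_q$. Next, let $f\in E_q$, $y\in f\cap Q$, $z\in f\cap P$, and $z'\in (Z\cap P)\setminus f$. We can replace $z$ by $z'$ in two steps, the first of which changes $y$ to a common neighbour of $f-y$ and $f-y-z+z'$. As $|Z\cap P|\geq k$, there is a spare vertex of $Z\cap P$ outside $f$. Using it, three such replacements exchange two entries from $P$. We use the position of $y$ in all three and restore $y$ in a seventh step. At most $k$ exchanges of these two kinds are needed.
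\end{proof}

The last claim of this section provides the two kinds of cycles that appear in Example~\ref{example}.

\begin{clm}\label{clm:cycles}
Let $s\geq 32k^3$ and $d=\gcd(k,s)$.
\begin{enumerate}[label=\alabel]
 \item\label{it:unmarked} If $k/d$ is odd, then $H$ has a closed walk of length $s$ and weight at most $\frac sd\alpha+\frac s6(\beta-\alpha)$.
 \item\label{it:marked} In any case, $H$ has a closed walk of length $s$ and weight at most $\lceil\frac sk\rceil\alpha+(\gamma-\alpha)+\frac s6(\beta-\alpha)$.
\end{enumerate}
\end{clm}

\begin{proof}
For~\ref{it:unmarked}, let $q$ be the largest good odd integer with $q\leq k/d$, and take $e\in E_q$ with $w(e)\leq q\alpha$. Suppose first that $q=k/d$. Then some permutation with all cycles of length $q$ preserves the set of positions occupied by $Q$. By Claims~\ref{clm:walks} and~\ref{clm:cheap} and by~\eqref{eq:walkweight}, there is a closed walk of length $s$ and weight at most $\frac sd\alpha+7k^2(\beta-\alpha)$, as required.

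Otherwise $3\leq q\leq k/d-2$ and $q+2$ is not good. So some edge has exactly $q+1$ vertices in $Q$, and $P\cup Q$ does not isolate $e$. By Claim~\ref{clm:propagate} the edge $e$ is flexible. Since $2s/k\geq 16k^2$, the bound~\eqref{eq:flexible} is at most
\[
 \Big(\frac sd-\frac{2s}k\Big)\alpha+16k^2\beta\leq\frac sd\alpha+16k^2(\beta-\alpha)\,.
\]

If $k$ divides $s$, then~\ref{it:marked} follows from~\ref{it:unmarked}. So let $s=Nk+r$ with $1\leq r<k$. Take an edge $e=\{z_1,\dots,z_{k-1},y\}\in E_1$ with $y\in Q$ and $w(y)\leq\alpha$. Let $v$ be a common neighbour of $e-z_r$ and $e-y$ in $H$ with $w(v)\leq\gamma$. The sequence
\[
 z_1,\dots,z_{k-1},y,\quad z_1,\dots,z_{r-1},v,z_{r+1},\dots,z_{k-1},z_r,\quad z_1,\dots,z_{r-1},y
\]
is a walk of length $k+r$ in $H$. Its windows are $r$ copies of $e$, then $k-r$ copies of $e-z_r+v$, and then $r$ copies of $e-y+v$. So its weight is $w(y)+w(v)\leq\alpha+\gamma$.

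This walk starts and ends with orderings of $e$ in which $y$ comes last. By Claims~\ref{clm:walks} and~\ref{clm:cheap} and by~\eqref{eq:walkweight}, we can return from its end to its start by a walk of length $(N-1)k$ and weight at most $(N-1)\alpha+7k(\beta-\alpha)$. Together the two walks form a closed walk of length $s$, and~\ref{it:marked} follows since $N=\lceil s/k\rceil-1$.
\end{proof}

Finally, let $X$ be a marking that attains $\kappa(F)=\theta v(F)$. We map the marked cycles of $F$ by Claim~\ref{clm:cycles}\,\ref{it:marked} and the others by Claim~\ref{clm:cycles}\,\ref{it:unmarked}. The total weight is at most
\[
 \bigg(\sum_{i\in X}\Big\lceil\frac{s_i}k\Big\rceil+\sum_{i\notin X}\frac{s_i}{d_i}\bigg)\alpha+|X|(\gamma-\alpha)+\frac{v(F)}6(\beta-\alpha)\,.
\]
By~\eqref{eq:kappa}, the sum in brackets is at most $\theta v(F)$, and $|X|\leq(2\theta-1)v(F)$. In view of~\eqref{eq:average}, the total weight is at most $v(F)\overline w$. This proves Proposition~\ref{prop:weights}.

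\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The lower bound is Example~\ref{example}. For the upper bound we apply Proposition~\ref{prop:weights} to random vertex sets of bounded size, in the spirit of Lang's work on tilings~\cite{Lang}. We use three known results.

\begin{enumerate}[label=\upshape(\Alph*)]
 \item\label{tool:ham} For every $\eps>0$, every sufficiently large $k$-graph $G$ with $\delta(G)\geq(1/2+\eps)v(G)$ has a spanning tight cycle~\cite{RRS}. Moreover, given two disjoint $(k-1)$-tuples of distinct vertices, $G$ has a spanning tight path that starts with the first and ends with the second~\cite{GGJKO}. Here a \emph{tight path} is a walk without repeated vertices.

 \item\label{tool:nibble} For all $f\geq 2$ and $\nu>0$ there is a $\xi>0$ with the following property. Suppose the edges of an $f$-graph carry non-negative numbers with sum $\Sigma$. Suppose also that the edges containing any given vertex carry at most $1$ in total, and those containing any two given vertices carry at most $\xi$. Then there are at least $(1-\nu)\Sigma$ pairwise disjoint edges. This is Kahn's version~\cite{Kahn} of the Frankl--R\"odl--Pippenger theorem.

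 \item\label{tool:absorb} For all $s>k$ and $\eta>0$ there is a $\xi>0$ such that the following holds for every sufficiently large $k$-graph $G$. Suppose that for any two vertices $x,y$ there are at least $\eta v(G)^{s-1}$ sets $S$ of $s-1$ other vertices such that both $S+x$ and $S+y$ span a copy of $C_s$. Then there is a set $R$ with $|R|\leq\eta v(G)$ and $s\mid|R|$ such that $G[R\cup Y]$ has a perfect $C_s$-tiling for every $Y\subseteq V(G)\setminus R$ with $|Y|\leq\xi v(G)$ and $s\mid|Y|$. This is the absorbing lemma of Lo and Markstr\"om~\cite{LM}.
\end{enumerate}

Let $0<\eps\leq 1/100$, let $n$ be sufficiently large, and let $F$ be as in the theorem. Let $H$ be an $n$-vertex $k$-graph with
\[
 \delta(H)\geq\kappa(F)+10\eps n\geq(1/2+10\eps)n\,.
\]
As $\eps$ is arbitrary, it is enough to find a copy of $F$ in $H$.

For disjoint sets $R,D\subseteq V(H)$, we say that $R$ is \emph{$\rho$-dense for $D$} if every $(k-1)$-subset of $R\cup D$ has at least $\rho|R|$ neighbours in $R$. We omit $D$ when it is empty. Suppose this holds with $|D|\leq 2k$, and let $R'$ be a random $r$-subset of $R$, where $r$ is large in terms of $k$. Then
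\begin{equation}\label{eq:sample}
 \mathbb P\big(R'\text{ is not $(\rho-r^{-1/4})$-dense for }D\big)\leq(r+2k)^k e^{-\sqrt r}\leq\frac1{3r}\,.
\end{equation}
Indeed, draw $R'$ one vertex at a time and specify a $(k-1)$-subset of $R'\cup D$ by its draws and its vertices in $D$. Conditioned on these draws, its number of neighbours in $R'$ is hypergeometric with mean at least $\rho r-k$. Now~\eqref{eq:sample} follows from Hoeffding's inequality and a union bound.

We need the following standard form of supersaturation. A \emph{condition} on sequences $(v_1,\dots,v_f)$ requires, for some fixed $I\subseteq[f]$, that the entries $(v_i)_{i\in I}$ are distinct and form one of a prescribed set of tuples. A \emph{solution} of a list of conditions is a sequence satisfying all of them.

\begin{clm}\label{clm:super}
For all $f,r\in\mathbb N$ and $\zeta>0$ there is a $c>0$ such that the following holds for every sufficiently large set $V$ and every list of conditions on $V^f$. If at least a proportion $\zeta$ of the $r$-subsets of $V$ contain all entries of some solution, then there are at least $c|V|^f$ solutions with distinct entries.
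\end{clm}

\begin{proof}
By averaging, there is a map $\psi\colon[f]\to[r]$ such that the set $\Omega$ of all $(u_1,\dots,u_r)\in V^r$ for which $(u_{\psi(i)})_{i\in[f]}$ is a solution has density at least $\zeta'=\zeta r^{-f}/2$. In particular, $\psi$ is injective on the index set of each condition.

Fill an $r\times f$ array $(u_{a,i})$ with independent uniform elements of $V$. Jensen's inequality, applied once for each row, shows that with probability at least $(\zeta')^{f^r}$ every choice of one entry per row lies in $\Omega$. In this event $(u_{\psi(i),i})_{i\in[f]}$ is a solution, because each condition involves entries from different rows. This sequence is uniformly distributed on $V^f$, and it has a repeated entry with probability at most $f^2/|V|$.
\end{proof}

We first embed almost spanning unions of cycles of bounded length.

\begin{clm}\label{clm:almost}
Let $K\in\mathbb N$ and $\mu\in(0,1)$ be fixed and let $n$ be sufficiently large. Let $H'$ be an induced subgraph of $H$, and let $F'$ be a union of cycles with lengths between $32k^3$ and $K$. If
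\[
 \kappa(F')\leq\kappa(F)\qquad\text{and}\qquad(1-3\eps)n\leq v(F')\leq v(H')-\mu n\,,
\]
then $H'$ contains a copy of $F'$.
\end{clm}

\begin{proof}
Set $N=v(H')$ and $q=\lfloor\eps\mu n/(4K^2)\rfloor$. Fix an optimal marking of $F'$, and group the cycles into at most $2K$ types according to their length and whether they are marked. Let $F_0$ contain $\lceil a/q\rceil$ cycles of each type that occurs $a$ times in $F'$, and let $f=v(F_0)$. The union of $q$ copies of $F_0$ consists of $F'$ and further cycles on at most $2K^2q\leq\eps\mu n/2$ vertices. So it suffices to find $q$ disjoint copies of $F_0$ in $H'$.

We have $qf\leq(1-\mu/2)N$, and in particular $f$ is bounded independently of $n$. Each cycle contributes at most its length to either term of~\eqref{eq:kappa}. Hence $q\kappa(F_0)\leq\kappa(F)+\eps n$ and
\[
 \theta=\frac{\kappa(F_0)}{f}\leq\frac{\kappa(F)+\eps n}{(1-3\eps)n}\leq\frac{\kappa(F)}n+5\eps\,.
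\]
Since $\delta(H')\geq\kappa(F)+7\eps n$, the set $V(H')$ is $(\theta+2\eps)$-dense.

Let $\nu=1/\lceil 8f/\mu\rceil$ and let $r$ be a sufficiently large constant. Consider any $w\colon V(H')\to[0,1]$, with average $\overline w$, and round its values up to multiples of $\nu$. By~\eqref{eq:sample} and Hoeffding's inequality, at least half of the $r$-sets $R\subseteq V(H')$ satisfy $\delta(H[R])\geq\theta r+k$ and have average rounded weight at most $\overline w+2\nu$. Raising the $2k$ smallest weights in $R$ to the largest among them adds at most $2k/r\leq\nu$ to this average. So Proposition~\ref{prop:weights} gives a homomorphism from $F_0$ to $H[R]$ of total rounded weight at most $f(\overline w+3\nu)$.

There are at most $(1+1/\nu)^f$ possibilities for the sequence of rounded weights of such a homomorphism. We choose the most frequent one and apply Claim~\ref{clm:super}, with one condition for each edge of $F_0$ and one for each weight. This yields at least $cN^f$ embeddings of $F_0$ in $H'$ whose image has weight at most $f(\overline w+3\nu)$, where $c>0$ depends on neither $w$ nor $n$.

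Consider the probability distributions on embeddings $\varphi$ of $F_0$ in $H'$ in which every embedding has probability at most $1/(cN^f)$. They form a compact convex set. We have shown that for each $w$ one of them satisfies
\[
 \mathbb E\Big[\sum_{x\in V(F_0)}w(\varphi(x))\Big]-f\overline w\leq 3f\nu\,.
\]
The left side is affine in $w$ and in the distribution. By the minimax theorem, a single distribution satisfies this inequality for all $w$.

Assign to every $f$-set $N/f$ times the probability that it is the image of $\varphi$, and let $g(v)$ be the total carried by the sets containing $v$. Taking for $w$ the indicator function of $\{v\colon g(v)>1\}$ gives $\sum_v\max\{g(v)-1,0\}\leq 3\nu N$. So we can decrease the assigned numbers by at most $3\nu N$ in total and achieve $g(v)\leq 1$ for all $v$. The sets containing two given vertices carry at most $f/(cN)$. Now~\ref{tool:nibble} provides at least $(1-\nu)(1-3f\nu)N/f\geq(1-\mu/2)N/f\geq q$ disjoint copies of $F_0$.
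\end{proof}

The next two claims give two ways of covering the remaining vertices. The first uses short cycles, and an absorbing lemma of this kind also appears in~\cite{HLS}.

\begin{clm}\label{clm:absorb}
For every $s\geq 32k^3$ there is an $\eta>0$ such that, for sufficiently large $n$, every induced subgraph $H'$ of $H$ with $v(H')\geq(1-\eps)n$ satisfies the hypothesis of~\ref{tool:absorb}.
\end{clm}

\begin{proof}
Fix distinct $x,y\in V(H')$ and a large constant $r$. By~\eqref{eq:sample}, at least half of the $r$-subsets $R$ of $V(H')-x-y$ are $(1/2+\eps)$-dense for $\{x,y\}$. For such $R$, any two $(k-1)$-subsets of $R+x+y$ have a common neighbour in $R$. Hence there is a $(k-1)$-set $S\subseteq R$ with neighbours $x$ and $y$, and it extends to an edge $e=S+v$ within $R$.

By~\eqref{eq:swap}, every permutation of $e$ costs at most $3k$ in $H[R]$. So Claim~\ref{clm:walks} gives a closed walk of length $s$ in $H[R]$ in which $2k$ consecutive windows equal $e$. Some occurrence of $v$ then lies only in windows equal to $e$. Deleting it leaves a sequence of $s-1$ vertices of $R$ that each of $x$ and $y$ completes to a closed walk. This property is a list of conditions, so the assertion follows from Claim~\ref{clm:super}.
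\end{proof}

The second uses long cycles. Fix an integer $\ell$ so large that $12\ell^{-1/4}\leq\eps$, that $\eps\ell\geq 2k$, that~\eqref{eq:sample} holds for $r\geq\ell$, and that~\ref{tool:ham} applies to $k$-graphs with at least $\ell$ vertices.

\begin{clm}\label{clm:split}
Suppose that $R$ is $(1/2+3\eps)$-dense for each of the sets $D_1,\dots,D_t$, all of size at most $2k$. If $r_1,\dots,r_t\geq\ell$ are integers with sum $|R|$, then there is a partition $R=R_1\cup\dots\cup R_t$ with $|R_i|=r_i$ and $\delta(H[R_i\cup D_i])\geq(1/2+\eps)|R_i\cup D_i|$ for all $i$.
\end{clm}

\begin{proof}
If $t\geq 2$, divide the indices into two non-empty groups, each of which is a singleton or has sum $\sum r_i\leq 2|R|/3$. To do so, separate an index with $r_i\geq|R|/3$ if there is one, and otherwise collect indices until their sum first reaches $|R|/3$. Split $R$ at random into two parts of the corresponding sizes. A part of size $r$ serves at most $r$ indices. So by~\eqref{eq:sample} there is an outcome in which each part, of size $r$ say, loses at most $r^{-1/4}$ in density for each of its sets $D_i$.

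Repeat this within the parts until all groups are singletons. Along the chain of parts leading to $R_i$, the size drops to at most two thirds at every split except possibly the last. So the total loss is at most
\[
 \ell^{-1/4}\Big(1+\sum_{j\geq 0}(2/3)^{j/4}\Big)\leq 12\ell^{-1/4}\leq\eps\,.
\]
Hence $R_i$ is $(1/2+2\eps)$-dense for $D_i$, which suffices because $\eps r_i\geq 2k$.
\end{proof}

We are ready to embed $F$. Fix a multiple $p$ of $k$ with $p\geq\max\{\ell/\eps,32k^3\}$, and let $K=\lceil(p+\ell)/\eps\rceil$. A cycle of $F$ is \emph{long} if its length exceeds $K$, and \emph{short} otherwise.

First, suppose that the long cycles have at least $\eps n$ vertices in total. On each long cycle, of length $s$ say, we select $\lfloor s/(p+\ell)\rfloor$ segments of $p$ consecutive vertices, separated by gaps of at least $\ell$ vertices. By the choice of $p$ and $K$, the gaps of this cycle contain between $s/K$ and $2\eps s$ vertices. So the total number $g$ of vertices in gaps satisfies $\eps n/K\leq g\leq 2\eps n$. Let $F'$ consist of the short cycles and one copy of $C_p$ for each segment. Then $v(F')=n-g$. Restricting an optimal marking of $F$ to the short cycles shows $\kappa(F')\leq\kappa(F)$, since a cycle of length $s$ contributes at least $s/k$ to the second term of~\eqref{eq:kappa}, while an unmarked $C_p$ contributes $p/k$.

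By Hoeffding's inequality, there is a set $R_0$ of $\lceil(1-\eps)g\rceil$ vertices in which every $(k-1)$-subset of $V(H)$ has at least $(1/2+9\eps)|R_0|$ neighbours. Claim~\ref{clm:almost} with $\mu=\eps^2/(2K)$ gives a copy of $F'$ that avoids $R_0$. This embeds all short cycles and all segments. The set $R$ of unused vertices contains $R_0$ and has size $g$, so every $(k-1)$-set has at least $(1/2+3\eps)|R|$ neighbours in $R$. For the $i$-th gap, let $r_i$ be its size, and let $D_i$ consist of the images of the $k-1$ vertices before it and the $k-1$ vertices after it. By Claim~\ref{clm:split} and~\ref{tool:ham}, we can fill all gaps with tight paths of the correct lengths whose interiors partition $R$. This gives a copy of $F$.

Secondly, suppose that the long cycles have fewer than $\eps n$ vertices in total. We embed them one after another. At each stage the set of unused vertices is $(1/2+9\eps)$-dense. By~\eqref{eq:sample} it has a $(1/2+\eps)$-dense subset of the required size, which spans a tight cycle by~\ref{tool:ham}. Let $H'$ be induced by the vertices that remain.

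For some $s\leq K$, the cycles of length $s$ in $F$ have at least $n/(2K)$ vertices in total. Take $\eta$ from Claim~\ref{clm:absorb}, decreased if necessary so that $\eta\leq\eps/(4K)$. Applying~\ref{tool:absorb} to $H'$, we obtain a constant $\xi$, which we may assume to be at most $\eta$, and an absorbing set $R$. Let $F'$ be obtained from the union of the short cycles by deleting $|R|/s+\lfloor\xi v(H')/s\rfloor$ cycles of length $s$. Deleting cycles does not increase $\kappa$, so Claim~\ref{clm:almost} with $\mu=\xi/2$ gives a copy of $F'$ in $H'$ that avoids $R$. Exactly $s\lfloor\xi v(H')/s\rfloor$ vertices outside $R$ are left. Together with $R$ they have a perfect $C_s$-tiling, which supplies the deleted cycles. This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}

Some assumption on the cycle lengths in Theorem~\ref{thm:main} is necessary. For $k=3$ and $s=4$ the formula in Corollary~\ref{cor:tiling} gives $3/5$. However, $C_4$ is the complete $3$-graph on four vertices, whose tiling threshold is $3/4$ (see~\cite{KM,LM}). We did not optimise the bound $32k^3$, and we leave the shorter cycles open. For $k=3$ the first question is whether $\tau(C_5)=4/7$, as the formula would suggest.

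For graphs, El-Zahar's bound has no error term. One may therefore ask whether $\eps n$ in Theorem~\ref{thm:main} can be replaced by a constant depending only on $k$. The partition in Claim~\ref{clm:isolated} has no exceptional vertices or edges, which may help in a stability argument for this problem.

\end{document}
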